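\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\La}{\Lambda}

\begin{document}

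\title[]{On the inverse problem for\\ cyclotomic Iwasawa modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $p$ be an odd prime. We prove that every Iwasawa module that is free of finite rank over $\ZZ_p$ is, to any given $p$-adic precision, a direct summand of the cyclotomic Iwasawa module of a CM field whose degree depends only on $p$. Modules of rank less than $p$ are obtained as full character components.\end{abstract}

\maketitle

\section{Introduction}

\subsection{} We study the question of which modules arise from class groups in cyclotomic $\ZZ_p$-extensions. We fix an odd prime $p$, write $\QQ_\infty$ for the $\ZZ_p$-extension of $\QQ$, choose a topological generator $\gamma$ of $\Gamma:=\Gal(\QQ_\infty/\QQ)$ and set
\[ \La:=\ZZ_p[[\Gamma]]=\ZZ_p[[T]],\qquad T:=\gamma-1.\]
For a number field $K$ with $K\cap\QQ_\infty=\QQ$, let $X_K$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $K\QQ_\infty$. Iwasawa proved that $X_K$ is a finitely generated torsion $\La$-module, and the inverse problem asks what else is true of such modules.

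For finite modules the problem was solved by Ozaki \cite{ozaki}: each of them occurs for the cyclotomic $\ZZ_p$-extension of a totally real field. Greenberg's conjecture predicts that totally real fields give nothing more, and the basic source of infinite modules is the minus part $X_K^-$ for a CM field $K$. This module has no non-zero finite submodule (cf. \cite[Prop. 13.28]{wbook}). If its $\mu$-invariant vanishes, as conjectured by Iwasawa, it is therefore a `$\La$-lattice', by which we mean a $\La$-module that is free of finite rank over $\ZZ_p$.

There are uncountably many $\La$-lattices of each positive rank and only countably many number fields, so one can at best realise a given lattice to arbitrary precision. We say that $\La$-lattices $M$ and $M'$ are `congruent modulo $p^N$' if the $\La$-modules $M/p^NM$ and $M'/p^NM'$ are isomorphic. This means that they have the same rank and that, in suitable bases, $\gamma$ acts on them by congruent matrices.

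Earlier constructions of infinite modules mainly concern their numerical invariants. Kida's formula \cite{kida} gives the rank of $X_K^-$ in Galois $p$-extensions, and Fujii, Ohgi and Ozaki \cite{foo} realised all $\lambda$-invariants for $p\le5$. The action of $\gamma$ has been determined in many examples (see, for instance, Koike \cite{koike}). It is expected to behave randomly, following the heuristics of Ellenberg, Jain and Venkatesh \cite{ejv} and their refinements by Delbourgo and Knospe \cite{dk} and by Knospe, Shen and Van Peski \cite{ksv}. However, we know of no result in the literature that allows one to prescribe this action to high precision, even when $X_K^-$ has rank one.

\subsection{} Our first result solves the inverse problem for $\La$-lattices up to direct summands, and does so with fields of fixed degree.

\begin{theorem}\label{intro1} There exists an imaginary abelian field $K_0$, depending only on $p$, for which the following claims are valid for every non-zero $\La$-lattice $M$ and every $N\ge1$.
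\begin{itemize}
\item[(i)] There are infinitely many CM fields $K$ of degree $p$ over $K_0$ such that $X_K^-$ is a $\La$-lattice with a direct summand congruent to $M$ modulo $p^N$.
\item[(ii)] If $T^2M\subseteq pM$, then there are infinitely many such fields for which $X_K^-$ is itself congruent to $M$ modulo $p^N$.
\end{itemize}
\end{theorem}

Claim (ii) applies to all lattices of rank one or two. It also shows, for every $\lambda$, that each matrix in $1+p{\rm M}_\lambda(\ZZ_p)$ is a limit of matrices by which $\gamma$ acts on modules $X_K^-$. For $p=3$ one can take $K_0=\QQ(\sqrt{-1})$, so that sextic fields suffice.

One can say more about character components. Let $E$ be a totally real field with $E\cap\QQ_\infty=\QQ$, and $\chi$ a totally odd $\ZZ_p^\times$-valued character of $G_E$ of finite order. If $K$ is the CM field cut out by $\chi$, we write $X_E(\chi)$ for the $\chi$-component of $X_K$.

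\begin{theorem}\label{intro2} There exist a real abelian field $F$ and a totally odd character $\chi$ of $G_F$ of order $p-1$ with the following property. Let $M$ be a non-zero $\La$-lattice of rank less than $p$ or, more generally, with $T^{p-1}M\subseteq pM$. Then, for every $N\ge 1$, there are infinitely many totally real fields $E$ of degree $p$ over $F$ such that $X_E(\chi)$ is a $\La$-lattice congruent to $M$ modulo $p^N$.
\end{theorem}

Both results are unconditional, and follow from the more general Theorem \ref{main}. We are not able to remove the complementary summand from Theorem \ref{intro1}(i) in general. For example, if $p\ge5$ we do not know whether $\La/(T^3-p)$ is a limit of modules $X_K^-$.

\subsection{} The fields $E$ that we construct are not Galois over $F$: their Galois closures have group $\FF_p\rtimes\FF_p^\times$. This has two effects. It brings the coefficients down from $\ZZ_p[\zeta_p]$ to $\ZZ_p$, and it divides the reduction of $X_E(\chi)$ modulo $p$ into layers, between which all extensions turn out to be possible. A fixed set of ramified primes determines the layers, and we then vary the ramification at primes that do not affect the rank.

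Several of the ideas involved are due to others. The two kinds of primes are analogues of the `critical' and `silent' primes of Mazur and Rubin \cite{mr}, whose names we borrow. Square presentations over group rings, with generators attached to places, are used in the study of Selmer modules by Burns, Kurihara and Sano \cite[\S5.4]{bks} and by Burns, Macias Castillo and Seo \cite[\S3.3]{bms}. The leading term of our presentation is a version of Gross's regulator \cite{gross}. The principle that iterated differences of class group data are governed by Frobenius elements is due to Smith \cite{smith}, and was developed for cyclic fields of odd prime degree by Koymans and Pagano \cite{kp}. We combine it with Weyl differencing, in the form used by Gowers and Wolf \cite{gw}.

\subsection{} In \S\ref{prelim} we construct the base fields and introduce the auxiliary primes. In \S\ref{pres} we give presentations of the modules $X_E(\chi)$ in families, and in \S\ref{reg} we study the differences of these presentations by means of regulator matrices. The main result is proved in \S\ref{mainsec}. Finally, in \S\ref{special}, we derive Theorems \ref{intro1} and \ref{intro2} and some consequences for class groups and $p$-adic $L$-functions.

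\section{Regular triples and Galois cohomology}\label{prelim}

We write $G_F$ for the absolute Galois group of a field $F$, and $\kappa$ and $\omega$ for the cyclotomic and Teichm\"uller characters. We fix a generator of $\ZZ_p(1)$, and hence a primitive $p$-th root of unity $\zeta$, and use it to identify the group $\mu_p$ with $\FF_p$. We write $R\Gamma_\Sigma(L,-)$ and $H^i_\Sigma(L,-)$ for the continuous cohomology of the Galois group of the maximal extension of $L$ unramified outside the places above $\Sigma$. For local and global duality we refer to \cite[Ch. VII and VIII]{nsw}. The symbol $\pm$ denotes a sign that depends only on the conventions made in those theories.

\subsection{Regular triples} Let $d$ be an even divisor of $p-1$ and $F$ a totally real field. Let $\chi,\delta:G_F\to\ZZ_p^\times$ be characters, with $\chi$ totally odd of order $d$ and $\delta$ totally even of order $p-1$. We write $k$ for the field cut out by $\delta$ and $k'$ for the field cut out by $\chi$ and $\delta$, and set $\Delta:=\Gal(k/F)$. Let $\Sigma_0$ be the set of places of $F$ that are archimedean, $p$-adic or ramified in $k'$.

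\begin{definition}{\em We call $(F,\chi,\delta)$ a `regular triple of order $d$' if
\begin{itemize}
\item[(R$_1$)] the map $(\chi,\delta,\kappa):G_F\to\mu_d\times\mu_{p-1}\times\ZZ_p^\times$ is surjective;
\item[(R$_2$)] $\chi$ is non-trivial on the decomposition group of each finite place of $k$ above $\Sigma_0$;
\item[(R$_3$)] the $\chi$-component of the $\Gal(k'/k)$-module $\ZZ_p\otimes\Cl(k')$ vanishes.
\end{itemize}}
\end{definition}

\begin{lemma}\label{exist} For each even divisor $d$ of $p-1$ there is a regular triple of order $d$ for which $k'/\QQ$ is abelian.\end{lemma}

\begin{proof} Fix distinct primes $\ell,\ell'\equiv1\pmod{2(p-1)}$ and Dirichlet characters $\delta$ and $\delta'$ of conductors $\ell$ and $\ell'$ and orders $p-1$ and $d$. Both characters are even. Let $L$ be the field that they cut out, and set $L_n:=L(\mu_{2^{n+2}})$. These fields have degree prime to $p$.

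By Washington's theorem \cite{w78}, the $p$-part of the class number is bounded in the cyclotomic $\ZZ_2$-extension of an abelian field. Hence, for large $n$, the generator $\tau$ of $\Gal(L_n/L_{n-1})$ acts trivially on $\ZZ_p\otimes\Cl(L_n)$. For large $n$ it also lies in the decomposition groups of $2,\ell,\ell'$ and $p$, since these primes are finitely decomposed in the tower.

Fix such an $n\ge2$ and an odd character $\theta$ of conductor $2^{n+2}$. Let $F$ be the real field cut out by $\theta^2$, and restrict $\chi:=\theta\delta'$ and $\delta$ to $G_F$. The inertia groups at $\ell',\ell$ and $p$ show that (R$_1$) holds. Since $\tau$ fixes $k$ and $\chi(\tau)=-1$, we obtain (R$_2$) and (R$_3$).\end{proof}

\begin{example}{\em If $p=3$, one can take $F=\QQ$ and let $\chi$ and $\delta$ correspond to $\QQ(\sqrt{-1})$ and $\QQ(\sqrt{19})$. Indeed, $\QQ(\sqrt{-1})$ and $\QQ(\sqrt{-19})$ have class number one and none of $2,3,19$ splits in either field.}\end{example}

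Until the end of \S\ref{mainsec} we fix a regular triple of order $d$ and an integer $a\ge0$, and set
\[ t:=\gamma^{p^a}-1,\qquad\Omega:=\La/(p,t)=\FF_p[T]/(T^{p^a}).\]

\subsection{Auxiliary primes}

\subsubsection{} For a prime $q\notin\Sigma_0$ of $F$ we write $G_q$ for a chosen decomposition group and $\Fr_q$ for a Frobenius element in $G_q$. We say that $q$ is `silent' if
\[\delta(\Fr_q)=\omega(\Fr_q)=1\quad\text{and}\quad\chi(\Fr_q)=-1.\]

Write $\mu_\delta:=\mu_p\otimes\delta^{-1}$ for the Cartier dual of $\FF_p(\delta)$. If $\delta(\Fr_q)=\omega(\Fr_q)$, then $G_q$ acts trivially on $\mu_\delta$. In this case we define the residue $\res_q(\varphi)\in\FF_p$ of $\varphi\in H^1(F_q,\FF_p(\delta))$ by requiring that
\[ \inv_q(\varphi\cup\xi)=\res_q(\varphi)\cdot\xi(\Fr_q)\quad\text{for all }\xi\in H^1_{\rm ur}(F_q,\mu_\delta).\]
By local duality, $\res_q$ is surjective and its kernel is the unramified subgroup.

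\begin{lemma}\label{pt} Let $\Sigma$ be a finite set of places of $F$ that contains $\Sigma_0$.
\begin{itemize}
\item[(i)] Let $Q$ be a finite set of silent primes outside $\Sigma$, and let $(a_q)\in\FF_p^Q$ satisfy $\sum_qa_q\alpha(\Fr_q)=0$ for all $\alpha\in H^1_\Sigma(F,\mu_\delta)$. Then some class in $H^1_{\Sigma\cup Q}(F,\FF_p(\delta))$ is trivial at each place of $\Sigma$ and has residue $a_q$ at each $q\in Q$.
\item[(ii)] There is a finite set $Q$ of silent primes for which $H^1_{\Sigma\cup Q}(F,\FF_p(\delta))$ surjects onto $\bigoplus_{v\in\Sigma}H^1(F_v,\FF_p(\delta))$.
\end{itemize}\end{lemma}

\begin{proof} Claim (i) follows from the Poitou-Tate exact sequence
\[H^1_{\Sigma\cup Q}(F,\FF_p(\delta))\to\FF_p^Q\oplus{\bigoplus}_{v\in\Sigma}H^1(F_v,\FF_p(\delta))\to H^1_\Sigma(F,\mu_\delta)^\vee.\]
For (ii) it suffices to show that the functionals $\alpha\mapsto\alpha(\Fr_q)$, for silent $q\notin\Sigma$, span the last term. If $\alpha$ is killed by all of them, then Chebotarev's theorem shows that it vanishes on a coset of $G_{k'(\mu_p)}$ in $G_{k(\mu_p)}$, and so on $G_{k'(\mu_p)}$. Since $[k'(\mu_p):F]$ is prime to $p$, this implies $\alpha=0$.\end{proof}

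\subsubsection{} Fix a generator $\rho$ of $\mu_{p-1}$ and an element $s\in G_F$ with $\delta(s)=\rho$. Each class in $H^1(F,\FF_p(\delta))$ contains a unique cocycle that vanishes at $s$. We write $H$ for the space of such cocycles whose classes ramify only at places in $\Sigma_0$ and at silent primes. By Lemma \ref{pt}(i), $H$ has infinite dimension. We write $[g]$ for the image in $\Gamma$ of $g\in G_F$.

\begin{definition}\label{critdef}{\em Let $n$ be a multiple of $(p-1)/d$ with $1\le n\le p-1$. A `critical prime of type $n$' is a prime $v\notin\Sigma_0$, together with a choice of $G_v$, such that
\begin{equation}\label{crit}\delta(\Fr_v)=\omega(\Fr_v)=\rho,\qquad\chi(\Fr_v)=\rho^n,\qquad[\Fr_v]\in\gamma^{p^a}\Gamma^{p^{a+1}},\end{equation}
and every cocycle in $H$ vanishes on $G_v$.}\end{definition}

Such primes are inert in $k$. Their existence is part of Proposition \ref{b0} below.

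\subsection{Cohomology} We fix a finite non-empty set $\V$ of critical primes and write $n_v$ for the type of $v\in\V$. From now on $\Sigma$ denotes the union of $\Sigma_0$, $\V$ and a finite set of silent primes, large enough that the modules under discussion are unramified outside $\Sigma$.

Let $\TT$ be the module $\La(1)$, with $g\in G_F$ acting as multiplication by $\kappa(g)\chi(g)^{-1}[g]^{-1}$.

\begin{lemma}\label{coh} Let $W$ be a finitely generated $\La$-module with a continuous action of $G_F$ that is unramified outside $\Sigma\setminus\V$. Assume that each simple subquotient of the $\La[G_k]$-module $W$ is isomorphic to $\mu_p\otimes\chi^{-1}$. Then there is an isomorphism, functorial in $W$,
\begin{equation}\label{loc}R\Gamma_\Sigma(k,W)\cong{\bigoplus}_{v\in\V}\bigl[\,W(-1)\xrightarrow{\ \Fr_v^{p-1}-1\ }W(-1)\,\bigr],\end{equation}
with terms in degrees one and two. In these degrees it is induced by localisation onto $\bigoplus_{v\in\V}H^1(k_v,W)/H^1_{\rm ur}(k_v,W)$ and $\bigoplus_{v\in\V}H^2(k_v,W)$ respectively.\end{lemma}

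\begin{proof} Set $\Sigma_1:=\Sigma\setminus\V$. By the localisation triangle it is enough to prove that $R\Gamma_{\Sigma_1}(k,W)$ is acyclic, and by d\'evissage we can assume $W=\mu_p\otimes\chi^{-1}$. Then $H^0$ vanishes by (R$_1$).

The group $H^2_{\Sigma_1}(k',\mu_p)$ is built from a quotient of $\Cl(k')/p$ and a submodule of the permutation module on the finite places above $\Sigma_1$. Its $\chi$-component $H^2_{\Sigma_1}(k,W)$ therefore vanishes, by (R$_2$), (R$_3$) and the definition of silent primes. Finally, $k$ is totally real and $W$ is totally even, so Tate's Euler characteristic formula shows that $H^1$ vanishes.\end{proof}

An element of a $\ZZ_p[\Delta]$-module has `weight $j$' if $\Delta$ acts on it through $\delta^j$. We identify $H^i_\Sigma(F,W\otimes\delta^n)$ with the part of $H^i_\Sigma(k,W)$ of weight $-n$. On the cohomology of the summand at $v$ in (\ref{loc}), the generator $\Fr_v$ of $\Delta$ acts through its action on $W(-1)$.

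\section{Presentations of Iwasawa modules}\label{pres}

By Lemma \ref{pt}(ii) we can fix a cocycle $\psi_0:G_F\to\FF_p(\delta)$ that ramifies only at $\Sigma_0$, $\V$ and silent primes and satisfies $\res_v(\psi_0)=1$ for all $v\in\V$.

For $\varphi\in H$ we let $g\in G_F$ act on $\FF_p$ by $z\mapsto\delta(g)z+\psi_0(g)+\varphi(g)$, and write $E_\varphi$ for the field fixed by the stabiliser of $0$. Then $E_\varphi/F$ has degree $p$ and is totally ramified at each prime in $\V$. Since $kE_\varphi/k$ is cyclic of odd degree, $E_\varphi$ is totally real. Since $E_\varphi/F$ is not Galois, one has $E_\varphi\cap\QQ_\infty=\QQ$.

\subsection{The universal presentation} Fix a finite subspace $H'$ of $H$, and set
\[V:=\Hom(H',\FF_p),\qquad R:=\ZZ_p[\FF_p\times V],\qquad x:=[(1,0)]-1\in R.\]
The group $\Delta$ acts on $\FF_p\times V$ through $\delta$, and so on the local ring $R$. The cocycle $\psi_0$ and evaluation on $H'$ together give a cocycle $\Psi:G_F\to\FF_p\times V$. We write $\TT_R$ for $R\otimes\TT$ with the action $g(r\otimes z)=[\Psi(g)]\,g(r)\otimes gz$. Then
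\[Y:=H^2_\Sigma(k,\TT_R)\]
is an $R[[T]]$-module with a semilinear action of $\Delta$.

Lemma \ref{coh} applies to $\TT_R/x$. Since $H'$ vanishes on each $G_v$, it shows that $Y/xY$ is a free module over $R[[T]]/(x,t)$, with a canonical basis $\{e_v\}_{v\in\V}$. By (\ref{crit}), $e_v$ has weight $-n_v$. We lift it to an element $\tilde e_v$ of $Y$ of the same weight.

\begin{proposition}\label{univ} The elements $T^i\tilde e_v$, for $0\le i<p^a$ and $v\in\V$, form an $R$-basis of $Y$. One has $t\tilde e_v=\sum_{w}D_{wv}\tilde e_w$ for unique polynomials $D_{wv}\in xR[T]$ of degree less than $p^a$, and $D_{wv}$ has weight $n_w-n_v$. In addition,
\begin{equation}\label{complex}R\Gamma_\Sigma(k,\TT_R)\cong\bigl[\,R[[T]]^\V\xrightarrow{\ t-D\ }R[[T]]^\V\,\bigr],\end{equation}
where the terms are in degrees one and two and the standard basis in degree two maps to $\{\tilde e_v\}$.\end{proposition}

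\begin{proof} The complex $R\Gamma_\Sigma(k,\TT_R)$ is perfect over $R[[T]]$ and commutes with derived change of coefficients (cf. \cite[Prop. 1.6.5]{fk}). By Lemma \ref{coh}, its reduction modulo the maximal ideal of $R$ is $\Omega^\V[-2]$. It is therefore represented by a map of finite free $R[[T]]$-modules, in degrees one and two, whose reduction is injective.

By the local criterion for flatness, this map is injective and its cokernel $Y$ is flat over $R$. Nakayama's lemma for compact modules now gives the stated basis. The claims about $D$ follow because $t$ annihilates $Y/xY$ and commutes with $\Delta$. Finally, Weierstrass division shows that the right hand side of (\ref{complex}) is a resolution of $Y$.\end{proof}

\subsection{Specialisation}\label{spec} Set $\co:=\ZZ_p[\zeta]$, with $\Delta$ acting by $\zeta\mapsto\zeta^{\delta(g)}$. Fix a uniformiser $\pi$ of $\co$ with $\pi^{p-1}=-p$. It has weight one.

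We consider matrices indexed by $\V\times\V$ whose entries are polynomials in $T$ of degree less than $p^a$. Let $\fD$ be the group of such matrices over $\pi\co$ whose $(w,v)$-entry has weight $n_w-n_v$. Let $\fB$ be the group of such matrices over $\ZZ_p$ whose $(w,v)$-entry is divisible by $p$ whenever $n_w\le n_v$. Since $|n_w-n_v|\le p-2$, there is an isomorphism
\begin{equation}\label{DB}\fD\xrightarrow{\sim}\fB,\qquad(Z_{wv})\mapsto(\pi^{n_v-n_w}Z_{wv}).\end{equation}
For $B\in\fB$ we write $M(B)$ for the cokernel of $t-B$ on $\ZZ_p[T]^\V$. This is a $\La$-lattice of rank $p^a|\V|$, and its congruence class modulo $p^N$ depends only on $B$ modulo $p^N$.

Each $\varphi\in H'$ gives a $\Delta$-equivariant ring homomorphism
\[R\to\co,\qquad[(z_0,z)]\mapsto\zeta^{z_0+z(\varphi)}.\]
We write $D(\varphi)\in\fD$ for the image of $D$, and $B(\varphi)\in\fB$ for the corresponding matrix under (\ref{DB}).

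\begin{proposition}\label{ident} For each $\varphi\in H'$, the $\La$-module $X_{E_\varphi}(\chi)$ is isomorphic to $M(B(\varphi))$.\end{proposition}

\begin{proof} Set $E:=E_\varphi$. As $kE/k$ is a Galois $p$-extension, $\chi$ is non-trivial on the decomposition group of each finite place of $E$ above $\Sigma\setminus\V$.

By Shapiro's lemma and Poitou-Tate duality, the kernel of the localisation map
\begin{equation}\label{sha}H^2_\Sigma(E,\TT)\to{\bigoplus}_{w\mid\Sigma}H^2(E_w,\TT)\end{equation}
is the quotient of $X_E(\chi)$ by the contribution of the decomposition groups above $\Sigma$. This contribution vanishes at places not above $p$, since the cyclotomic tower contains their unramified $\ZZ_p$-extensions. It vanishes at $p$-adic places by the first paragraph. So the kernel of (\ref{sha}) is $X_E(\chi)$.

For finite $w$ one has $H^2(E_w,\TT)=\TT(-1)_{G_w}$, and this vanishes unless $w$ lies above some $v\in\V$. In that case $E_w/F_v$ is totally ramified and $\TT$ is unramified, so corestriction identifies $H^2(E_w,\TT)$ with $H^2(F_v,\TT)$. Lemma \ref{coh} also gives
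\[H^1_\Sigma(F,\TT)=0,\qquad H^2_\Sigma(F,\TT)={\bigoplus}_{v\in\V}H^2(F_v,\TT).\]
It follows that $X_E(\chi)$ is the kernel of corestriction $H^2_\Sigma(E,\TT)\to H^2_\Sigma(F,\TT)$, and hence is isomorphic to $H^2_\Sigma(F,I\otimes\TT)$, where $I$ is the augmentation submodule of ${\rm Ind}_E^F\ZZ_p=\ZZ_p[\FF_p]$.

The map $[z]\mapsto\zeta^z$ identifies $I$ with $\pi\co$. Therefore $X_E(\chi)\cong(\pi\co\otimes_RY)^\Delta$. By Proposition \ref{univ}, this module has $\ZZ_p$-basis $T^if_v$ with $f_v:=\pi^{n_v}\otimes\tilde e_v$, and $tf_v=\sum_wB(\varphi)_{wv}f_w$.\end{proof}

\section{Regulator matrices}\label{reg}

For an integer $j$, let $\M_j$ be the group of $\V\times\V$ matrices over $\Omega$ whose $(w,v)$-entry vanishes unless $n_w-n_v\equiv j\pmod{p-1}$. For $j\ge1$, let $\fD_j$ be the subgroup of $\fD$ comprising matrices divisible by $\pi^j$. Division by $(\zeta-1)^j$ identifies $\fD_j/\fD_{j+1}$ with $\M_j$.

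\subsection{Differences} Let $h=(h_1,\dots,h_m)$ be a tuple in $H$, with $m\ge0$. We set
\[S_h:=\FF_p[x_1,\dots,x_m]/(x_1^2,\dots,x_m^2),\qquad W_h:=S_h\otimes\TT/t,\]
give each $x_i$ weight one, and let $G_F$ act on $W_h$ by
\[g(r\otimes z)={\prod}_i(1+h_i(g)x_i)\cdot g(r)\otimes gz.\]
For $W=W_h$ the differential in (\ref{loc}) vanishes. So $H^1_\Sigma(k,W_h)$ and $H^2_\Sigma(k,W_h)$ have canonical bases $\{u_v\}$ and $\{e_v\}$ over $S_h\otimes\Omega$, and $u_v$ and $e_v$ have weight $-n_v$. The class $u_v$ is unramified at each $w\in\V\setminus\{v\}$, and its values on the inertia group at $v$ generate $W_h$ over $S_h\otimes\Omega$. It is unchanged if one enlarges $\Sigma$ or $\V$.

We define the `regulator matrix' $\R(h)$ by the equalities
\[\psi_0\cup u_v=-{\sum}_w\R(h)_{wv}\,e_w,\]
so that $\R(h)_{wv}=\pm\inv_w(\psi_0\cup u_v)$. We write $b_m(h)$ for the coefficient of $x_1\cdots x_m$ in $\R(h)$. A comparison of weights shows that $b_m(h)\in\M_{m+1}$.

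For a function $f$ on $H'$ we set $(\partial_{h_i}f)(\varphi):=f(\varphi+h_i)-f(\varphi)$.

\begin{lemma}\label{diff} If $\varphi,h_1,\dots,h_m\in H'$, then $(\partial_{h_1}\cdots\partial_{h_m}D)(\varphi)$ belongs to $\fD_{m+1}$ and its image in $\M_{m+1}$ is $b_m(h)$.\end{lemma}

\begin{proof} Write $D=x\sum_{z\in V}D_z[z]$, where each $D_z$ is a matrix over $\ZZ_p[x][T]$ with entries of degree less than $p^a$ in $T$. Let $\bar D_z$ be the reduction of $D_z$ modulo $(p,x)$. Since $\zeta^c-1\equiv c(\zeta-1)\pmod{\pi^2}$, the given difference belongs to $\fD_{m+1}$ and has image $\sum_z\bar D_z\prod_iz(h_i)$. This is the coefficient of $x_1\cdots x_m$ in
\[\bar D:={\sum}_z\bar D_z{\prod}_i(1+z(h_i)x_i),\]
and so it suffices to prove that $\bar D=\R(h)$.

To do this, we extend scalars in (\ref{complex}) along the map
\[R\to S_h[x]/(x^2),\qquad[(z_0,z)]\mapsto(1+z_0x){\prod}_i(1+z(h_i)x_i).\]
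The differential becomes $t-x\bar D$. It vanishes modulo $(t,x)$, so the standard basis in degree one gives a basis $\{u'_v\}$ of $H^1_\Sigma(k,W_h)$. The Bockstein maps $H^1_\Sigma(k,W_h)\to H^2_\Sigma(k,W_h)$ for $t$ and $x$ send $u'_v$ to $e_v$ and to $-\sum_w\bar D_{wv}e_w$ respectively.

By (\ref{crit}), $\Fr_v^{p-1}-1$ acts on $\TT(-1)$ by an element congruent to $t$ modulo $(p,t^2)$. Hence (\ref{loc}) shows that the first Bockstein map also sends $u_v$ to $e_v$, so that $u_v'=u_v$. The second Bockstein map is cup product with $\psi_0$, and the claim follows.\end{proof}

\subsection{The constant term} The matrix $b_0$ can be prescribed by the choice of the critical primes.

\begin{proposition}\label{b0} Suppose given a finite family of types and a matrix $Z$ in the corresponding group $\M_1$. Then there is a set $\V$ of critical primes of these types, disjoint from any given finite set, for which $b_0=Z$.\end{proposition}

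\begin{proof} Set $W_n:=\TT/(p,t)\otimes\delta^n$ and $W_n^*:=\Hom_\Omega(W_n,\Omega(1))$, so that $u_v\in H^1(F,W_{n_v})$. As $\Omega$ is self-injective, the duality theorems apply with $\Omega$-valued pairings.

For a critical prime $w$, the group $G_w$ acts trivially on $W_{n_w-1}$, and Lemma \ref{coh} shows that $H^1_{\Sigma_0\cup\{w\}}(F,W_{n_w-1})$ vanishes. By Poitou-Tate duality there is therefore a class $y_w$ in $H^1_{\Sigma_0\cup\{w\}}(F,W^*_{n_w-1})$ that is trivial at $\Sigma_0$ and satisfies $\inv_w(\xi\cup y_w)=\xi(\Fr_w)$ for all unramified $\xi$. Its values on the inertia group at $w$ generate $W^*_{n_w-1}$.

If $n_w\equiv n_v+1\pmod{p-1}$, then $v\ne w$. The normalisation of $\psi_0$ and the reciprocity law for $u_v\cup y_w$ then give
\begin{equation}\label{recip}(b_0)_{wv}=\pm u_v(\Fr_w)=\pm y_w(\Fr_v).\end{equation}

We now choose the primes one at a time. Suppose that a set $\V'$ has been chosen, fix cocycles representing $u_w$ and $y_w$ for $w\in\V'$, and set $\N:=G_{k'(\mu_{p^{a+2}})}$. We claim that the $G_F$-equivariant homomorphism
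\[(u_w,y_w)_w:\N\to{\bigoplus}_{w\in\V'}(W_{n_w}\oplus W^*_{n_w-1})\]
is surjective. Indeed, the inertia group at $w$ maps into the summand at $w$ and generates each of its two factors. These factors are separated by complex conjugation, which acts on them by $1$ and $-1$.

By (R$_1$) and Chebotarev's theorem, there are thus infinitely many primes $v$ that satisfy (\ref{crit}) for the required type and for which all $u_w(\Fr_v)$ and $y_w(\Fr_v)$ take prescribed values. By (\ref{recip}), this prescribes all entries of $b_0$ between $v$ and $\V'$ that can be non-zero.

It remains to arrange that $H$ vanishes on $G_v$. The group $G_F/\N$ is abelian and $\delta\ne1$, so restriction to $\N$ is injective on $H$. Hence $\N$ surjects onto $\Hom(H,\FF_p)$. For $\tau\in\N$ and $\varphi\in H$ one has
\[\varphi(\tau\Fr_v\tau^{-1})=\varphi(\Fr_v)+(1-\rho)\varphi(\tau),\]
so we can choose $\tau$ for which this vanishes for every $\varphi$. As each $\varphi$ is unramified at $v$, it then vanishes on $\tau G_v\tau^{-1}$. Replacing $G_v$ by this group preserves (\ref{crit}). It also preserves the values that occur in (\ref{recip}), since they lie in modules on which $\tau$ and $\Fr_v$ act trivially.\end{proof}

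\subsection{The higher terms} The next result is the main arithmetic step.

\begin{proposition}\label{bm} Let $m\ge1$, and let $h=(h_1,\dots,h_{m-1})$ be linearly independent elements of $H$. Then the linear map $H\to\M_{m+1}$ that sends $\varphi$ to $b_m(h,\varphi)$ is surjective.\end{proposition}

We prove this in the rest of the section.

\subsubsection{} We first restate the claim in terms of cochains. Set
\[U:={\bigoplus}_{v\in\V}W_h\otimes\delta^{n_v},\qquad U':=U\otimes\delta,\qquad U^\dagger:=\Hom(U',\mu_p)=\Hom(U,\mu_\delta),\]
and fix $\Sigma$ so that $U$ is unramified outside $\Sigma\setminus\V$.

By (R$_1$) there is an element $g\in G_{k(\mu_p)}$ with $\chi(g)=-1$. After replacing it by a suitable $p$-power, we can assume that it acts as $-1$ on $U$ and $U^\dagger$. Let $c$ be a cocycle that represents $(u_v)_v\in H^1_\Sigma(F,U)$. As $g-1$ is invertible on $U$, we can assume $c(g)=0$.

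For $\varphi\in H$, the analogous class for the tuple $(h,\varphi)$ reduces to $(u_v)_v$ modulo $x_m$. It is therefore represented by a cocycle $c+x_mc'$, where $c'$ is a $U'$-valued cochain with
\[ {\rm d}c'=-\varphi\cup c\]
that is unramified outside $\Sigma$ and the ramification of $\varphi$. For $w\in\V$, the cocycle $\varphi$ vanishes on $G_w$ and so $c'$ restricts to a cocycle on $G_w$. Its class is unramified, since the image of $c+x_mc'$ under (\ref{loc}) does not involve $x_m$. We obtain in this way a linear map
\[\beta:H\to L:={\bigoplus}_{w\in\V}H^1_{\rm ur}(F_w,U'),\qquad\varphi\mapsto(c'|_{G_w})_w.\]

The group $G_w$ acts trivially on the line $x_1\cdots x_{m-1}\Omega$ in the summand at $v$ of $U'$ precisely when $n_w-n_v\equiv m+1\pmod{p-1}$. Evaluating at $\Fr_w$ and projecting to these lines thus gives a surjection $L\to\M_{m+1}$. By the normalisation of $\psi_0$, it sends $\beta(\varphi)$ to $\pm b_m(h,\varphi)$.

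It is therefore enough to fix a non-zero linear form $\nu$ on $L$ and to find $\varphi$ with $\nu(\beta(\varphi))\ne0$.

\subsubsection{} By Lemma \ref{coh}, the image of $H^1_\Sigma(F,U')$ in $\bigoplus_{w\in\V}H^1(F_w,U')$ is a complement to $L$. We extend $\nu$ by zero on this complement. Poitou-Tate duality then gives a cocycle $y$, with class in $H^1_\Sigma(F,U^\dagger)$, that is a coboundary at each place of $\Sigma\setminus\V$ and satisfies
\begin{equation}\label{nu}\nu(\beta(\varphi))={\sum}_{w\in\V}\inv_w(c'\cup y).\end{equation}
We can assume $y(g)=0$. Since $\nu$ is non-zero on $L$, the cocycle $y$ ramifies at some prime in $\V$.

The class of $c\cup y$ in $H^2(F,\mu_\delta)$ is everywhere locally trivial. This is clear at $\Sigma\setminus\V$ and outside $\Sigma$, whilst for $w\in\V$ the group $H^2(F_w,\mu_\delta)$ is dual to $H^0(F_w,\FF_p(\delta))=0$. Since $H^2(F,\mu_\delta)$ embeds in the Brauer group of $k$, there is a continuous cochain $\eta$ with
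\[{\rm d}\eta=c\cup y.\]
Fix a finite Galois extension of $F$ that contains $k'(\mu_p)$ and through which $c,y,\eta$ and the action on $U$ all factor. Let $\Sigma'$ be the union of $\Sigma$ and the places that ramify in it.

We write $\N$ for the subgroup of $G_{k'(\mu_p)}$ that acts trivially on $U$. For $\sigma\in\N g$ we set
\[\Phi(\sigma):=\eta(\sigma)+\tfrac12\langle c(\sigma),y(\sigma)\rangle\in\FF_p.\]

\begin{lemma}\label{govern} Let $Q$ be a finite set of primes $q\notin\Sigma'$ with $\Fr_q\in\N g$. Assume that the class of $\varphi\in H$ is trivial at each place of $\Sigma'$ and unramified outside $Q$. Then
\[\nu(\beta(\varphi))={\sum}_{q\in Q}\res_q(\varphi)\cdot\Phi(\Fr_q).\]\end{lemma}

\begin{proof} The cochain $z:=c'\cup y-\varphi\cup\eta$ is a $2$-cocycle with values in $\mu_p$, so its local invariants sum to zero. The primes in $\V$ contribute $\nu(\beta(\varphi))$, by (\ref{nu}). Places outside $\Sigma'\cup Q$ contribute nothing, since $z$ is unramified there.

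At a place in $\Sigma'\setminus\V$, write $\varphi={\rm d}b$. Then $c'+b\cup c$ is a local cocycle and $z$ is cohomologous to $(c'+b\cup c)\cup y$. This class vanishes, because either $y$ is a coboundary or both factors are unramified.

Finally, take $q\in Q$. Since $\Fr_q$ acts as $-1$ on $U^\dagger$, one has $y={\rm d}y_0$ on $G_q$, with $y_0:=-\frac12y(\Fr_q)$. So $z$ is locally cohomologous to $-\varphi\cup\xi$, where $\xi:=\eta+c\cup y_0$ is an unramified cocycle with $\xi(\Fr_q)=\Phi(\Fr_q)$. Hence $\inv_q(z)=-\res_q(\varphi)\Phi(\Fr_q)$, as required.\end{proof}

\subsubsection{} The restrictions of $c$ and $y$ to $\N$ are $G_F$-equivariant homomorphisms. We claim that $c(\N)=U$.

To see this, note that $h_1,\dots,h_{m-1}$ and a non-zero character $\Gamma\to\FF_p$ have linearly independent restrictions to $G_{k'(\mu_p)}$, since $[k'(\mu_p):F]$ is prime to $p$ and $\delta\ne1$. The action of this group on $W_h$ thus generates the ring $S_h\otimes\Omega$, and so $c(\N)$ is an $S_h\otimes\Omega$-submodule of $U$. The claim follows because $\N$ contains the inertia group at each $v\in\V$, and the image of that group generates the summand at $v$.

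One also has $y(\N)\ne0$, as $y$ ramifies at a prime in $\V$. Since complex conjugation acts as $1$ on $U$ and as $-1$ on $U^\dagger$, the image of $\N$ under $(c,y)$ is $U\oplus y(\N)$. We can therefore choose $\tau_1,\tau_2\in\N$ with
\[c(\tau_1)=0\quad\text{and}\quad\langle c(\tau_2),y(\tau_1)\rangle\ne0.\]

Now, as $c(g)$ and $y(g)$ vanish, for each $\tau\in\N$ one has
\[\Phi(\tau g)=\eta(g)+\eta(\tau)+\tfrac12\langle c(\tau),y(\tau)\rangle.\]
In addition, $\eta(\tau_1\tau_2)=\eta(\tau_1)+\eta(\tau_2)$, because $c(\tau_1)=0$. It follows that
\begin{equation}\label{second}\Phi(g)-\Phi(\tau_1g)-\Phi(\tau_2g)+\Phi(\tau_1\tau_2g)=\tfrac12\langle c(\tau_2),y(\tau_1)\rangle\ne0.\end{equation}

Enlarge the finite extension fixed above so that every class in the finite group $H^1_{\Sigma'}(F,\mu_\delta)$ factors through it. By Chebotarev's theorem there are four distinct primes outside $\Sigma'$ whose Frobenius elements agree on this extension with $g,\tau_1g,\tau_2g$ and $\tau_1\tau_2g$. These primes are silent.

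Each class in $H^1_{\Sigma'}(F,\mu_\delta)$ restricts to a homomorphism on $G_{k(\mu_p)}$, so Lemma \ref{pt}(i) applies to $\Sigma'$ and these primes, with residues $1,-1,-1,1$. For the resulting element $\varphi$ of $H$, Lemma \ref{govern} and (\ref{second}) give $\nu(\beta(\varphi))\ne0$. This proves Proposition \ref{bm}.\qed

\section{The realisation of lattices}\label{mainsec}

\subsection{The main result}

\begin{theorem}\label{main} Let $(F,\chi,\delta)$ be a regular triple of order $d$, and $M$ a non-zero $\La$-lattice. Assume that, for some $a\ge0$, there is a filtration by $\La$-submodules
\[M/pM=\bar M^1\supseteq\bar M^2\supseteq\dots\supseteq\bar M^{d+1}=0\]
whose successive quotients are (possibly zero) free modules over $\FF_p[T]/(T^{p^a})$. Then, for each $N\ge1$, there are infinitely many totally real extensions $E/F$ of degree $p$ for which $X_E(\chi)$ is a $\La$-lattice congruent to $M$ modulo $p^N$.\end{theorem}

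\subsection{The proof of Theorem \ref{main}}

\subsubsection{} For each $j$ we lift an $\Omega$-basis of $\bar M^j/\bar M^{j+1}$ to $M$, and give these lifts the type $j(p-1)/d$. Write $\{f_v\}$ for the resulting family. The elements $T^if_v$ with $0\le i<p^a$ form a $\ZZ_p$-basis of $M$. Since $t\bar M^j\subseteq\bar M^{j+1}$, expressing each $tf_v$ in this basis shows that $M\cong M(B^*)$ for some $B^*\in\fB$. Let $D^*\in\fD$ correspond to $B^*$ under (\ref{DB}).

We use Proposition \ref{b0} to choose $\V$ so that $b_0$ is the image of $D^*$ in $\M_1$. The case $m=0$ of Lemma \ref{diff} then shows that $D(\varphi)-D^*\in\fD_2$ for every choice of $H'$ and every $\varphi\in H'$.

Set $J:=(p-1)N+1$, so that $\fD_J=p^N\fD$. By Proposition \ref{ident} it is enough to find $H'$ and $\varphi\in H'$ with
\begin{equation}\label{goal}D(\varphi)-D^*\in\fD_J.\end{equation}
This gives infinitely many fields, since $\V$ ramifies in $E_\varphi$ and can be chosen to avoid any finite set.

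\subsubsection{} Fix a large integer $n$ and a subspace $H_1$ of $H$ of dimension $n$. By Proposition \ref{bm} there is a finite subspace $H'\supseteq H_1$ with the following property: if $1\le m<J$ and $h_1,\dots,h_{m-1}\in H_1$ are linearly independent, then $b_m(h_1,\dots,h_{m-1},-)$ maps $H'$ onto $\M_{m+1}$. We form the matrix $D$ for this space $H'$.

Let $\Theta$ be a non-trivial complex character of the finite group $\fD_2/\fD_J$, and $m\ge1$ the largest integer for which $\Theta$ is non-trivial on $\fD_{m+1}$. Then $\Theta$ induces a non-trivial character $\bar\Theta$ of $\M_{m+1}$.

We write $\EE$ for an average. For any function $f:H'\to\mathbb{C}$ and any subspace $A$ of $H'$, the Cauchy-Schwarz inequality gives
\[|\EE_\varphi f(\varphi)|^2\le\EE_\varphi|\EE_{h\in A}f(\varphi+h)|^2=\EE_{h\in A}\EE_\varphi f(\varphi+h)\overline{f(\varphi)}.\]
We apply this $m-1$ times with $A=H_1$ and once with $A=H'$, using Cauchy-Schwarz again at each step to move the square inside the average. By Lemma \ref{diff} the result is
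\[\bigl|\EE_{\varphi\in H'}\Theta(D(\varphi)-D^*)\bigr|^{2^m}\le\EE_{h_1,\dots,h_{m-1}\in H_1}\EE_{h_m\in H'}\,\bar\Theta(b_m(h_1,\dots,h_m)).\]
By the choice of $H'$, the inner average vanishes unless $h_1,\dots,h_{m-1}$ are linearly dependent. The right hand side is therefore at most $p^{m-n}$.

The group $\fD_2/\fD_J$ does not depend on $n$. So, by the orthogonality of its characters, the proportion of $\varphi\in H'$ that satisfy (\ref{goal}) tends to $|\fD_2/\fD_J|^{-1}$ as $n$ tends to infinity. In particular it is positive for large $n$, and this proves Theorem \ref{main}.\qed

\section{Special cases}\label{special}

\subsection{Small Jordan blocks} If $T^dM\subseteq pM$, then the images of $T^{j-1}M$ give a filtration as in Theorem \ref{main} with $a=0$. Theorem \ref{intro2} therefore follows from Lemma \ref{exist} and Theorem \ref{main} with $d=p-1$.

For the rest of the article we fix a regular triple of order two as in Lemma \ref{exist}, and write $K_0$ for the quadratic extension of $F$ cut out by $\chi$. Then $K:=EK_0$ is a CM field with $X_K^-=X_E(\chi)$, and so the same argument proves Theorem \ref{intro1}(ii).

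\subsection{Direct summands} We now prove Theorem \ref{intro1}(i). Write $J(n):=\FF_p[T]/(T^n)$ and $M/pM\cong\bigoplus_iJ(n_i)$, and fix $a$ with $p^a\ge n_i$ for all $i$.

For $1\le n\le p^a$, the element $(1,T^{p^a-n})$ generates a submodule of $J(n)\oplus J(2p^a-n)$ that is isomorphic to $J(p^a)$. The quotient is cyclic of length $p^a$, and so is also isomorphic to $J(p^a)$. We choose distinguished polynomials $P_i$ of degree $2p^a-n_i$ that are coprime to the characteristic polynomial of $M$, and set $M':=\bigoplus_i\La/(P_i)$. Then Theorem \ref{main} applies to $M\oplus M'$ with $d=2$.

Let $A$ and $A'$ be matrices of $T$ on $M$ and $M'$. For each $N'$ we obtain infinitely many fields $K$ for which $T$ acts on $X_K^-$ by a matrix
\[\begin{pmatrix}A+C_{11}&C_{12}\\C_{21}&A'+C_{22}\end{pmatrix}\quad\text{with all }C_{ij}\equiv0\pmod{p^{N'}}.\]
The graph of a matrix $Z$, from the first block to the second, is stable under $T$ if and only if
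\[A'Z-ZA=ZC_{11}+ZC_{12}Z-C_{21}-C_{22}Z.\]
Since $A$ and $A'$ have no common eigenvalue, the map $Z\mapsto A'Z-ZA$ is invertible over $\QQ_p$. If $N'$ is large enough, the implicit function theorem therefore gives a solution with $Z\equiv0\pmod{p^N}$. The same is true with the two blocks interchanged. Then $X_K^-$ is the direct sum of the two graphs, and $T$ acts on the first by $A+C_{11}+C_{12}Z\equiv A\pmod{p^N}$. This completes the proof of Theorem \ref{intro1}.\qed

\subsection{Class groups and $p$-adic $L$-functions} At finite level our results give exact realisations. We write $K_{(n)}$ for the $n$-th layer of $K\QQ_\infty/K$ and set $\Gamma_n:=\Gamma/\Gamma^{p^n}$.

\begin{corollary} Let $C$ be a non-zero finite cohomologically trivial $\ZZ_p[\Gamma_n]$-module. Then $C$ is isomorphic to a direct summand of $(\ZZ_p\otimes\Cl(K_{(n)}))^-$ for infinitely many CM fields $K$ of degree $p$ over $K_0$.\end{corollary}

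\begin{proof} Set $t_n:=\gamma^{p^n}-1$. The module $C$ is presented by a square matrix over $\ZZ_p[\Gamma_n]$. We lift this matrix to $\La$ and add a suitable scalar matrix $t_n^j$, with $j\ge1$, so that the determinant is non-zero modulo $p$. The cokernel is a $\La$-lattice $M$ with $M/t_nM\cong C$. If $p^{N-1}C=0$, then Nakayama's lemma shows that every lattice congruent to $M$ modulo $p^N$ has the same quotient by $t_n$.

For the fields $K=EK_0$ constructed above, $\chi$ is non-trivial at each finite place of $E$ above $\Sigma_0$. Hence $X_K^-=H^2_{\Sigma_0}(E,\TT)$ and
\[X_K^-/t_n\cong H^2_{\Sigma_0}(E,\TT/t_n)\cong(\ZZ_p\otimes\Cl(K_{(n)}))^-.\]
The claim thus follows from Theorem \ref{intro1}(i).\end{proof}

Finally, write $u\in1+p\ZZ_p$ for the image of $\gamma$ under the cyclotomic character. Wiles's theorem \cite[Th. 1.2]{wiles} states that the characteristic polynomial of $X_E(\chi)$ is the distinguished polynomial of the power series $G$ with $G(u^s-1)=L_p(s,\chi^{-1}\omega|_{G_E})$.

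\begin{corollary} The following claims are valid as $K=EK_0$ runs over the fields constructed above.
\begin{itemize}
\item[(i)] For each $s_0\in\ZZ_p$ and $N\ge1$, there are infinitely many $K$ for which $L_p(s,\chi\omega|_{G_E})$ has exactly one zero, and this zero lies in $s_0+p^N\ZZ_p$.
\item[(ii)] Every finite extension of $\QQ_p$ is generated by a zero of one of the series $G$.
\end{itemize}\end{corollary}

\begin{proof} For (i), apply Theorem \ref{intro1}(ii), with precision $p^{N+1}$, to $\La/(\gamma-u^{s_0})$. For (ii), choose a generator of the extension that lies in its maximal ideal, with minimal polynomial $P$. Then apply Theorem \ref{intro1}(i) to $\La/(P)$ and use Krasner's lemma.\end{proof}

\end{document}
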